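\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\coker}{coker}
\numberwithin{equation}{section}

\begin{document}

\title[A deformation invariant counterexample to Mukai's conjecture]{A deformation invariant counterexample to Mukai's conjecture on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{projective normality, adjoint divisor, double covering, syzygy bundle}

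\begin{abstract}
We construct infinitely many families of surfaces $X$ with ample canonical class, an ample divisor $A$, and a very ample divisor numerically equivalent to $K_X+4A$ which is not normally generated. Thus Mukai's conjecture, in the form allowing a nef summand, fails in the first numerical class to which it applies. The failure persists under deformation of the polarized surface, so the conjecture is false even for general members of moduli. We also show that the Ein--Lazarsfeld vanishing theorem for tensor powers of the syzygy bundle of $K_X+mA$ does not extend to ample and base point free divisors $A$, however large $m$ is.
\end{abstract}

\maketitle

\section{Introduction}

A very ample divisor $L$ on a smooth complex projective variety $X$ is \textit{normally generated} if the maps
\begin{equation*}
\Sym^kH^0(X,L)\rightarrow H^0(X,kL)
\end{equation*}
are surjective for all $k\ge 1$. This is the case $p=0$ of Green's Property $(N_p)$, which asks in addition that the ideal of $X$ be generated by quadrics with linear syzygies up to the $p$-th step. On a surface, Reider's theorem \cite{Reider88} says that $K_X+4A+P$ is very ample whenever $A$ is ample and $P$ is nef. The following strengthening goes back to Mukai; see \cite[\S4]{EL93}. We state it in the form used in \cite{CP26}.

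\begin{conjecture}\label{conjecture}
Let $X$ be a smooth projective surface, $A$ an ample divisor and $P$ a nef divisor on $X$. Then $K_X+(p+4)A+P$ satisfies Property $(N_p)$. In particular, $K_X+4A+P$ is normally generated.
\end{conjecture}

For very ample $A$ this follows from a theorem of Ein and Lazarsfeld \cite{EL93}, valid in every dimension. Bangere and Lacini \cite{BL25} state the same bound for $A$ ample and base point free, with $P=0$. Anticanonical rational surfaces were treated in \cite{GP01}. Rajaguru and Song \cite{RS15} proved normal generation on minimal double coverings of rational surfaces $S$ with $\dim|-K_S|\ge 1$, for adjoint divisors coming from $S$.

Caucci and Park \cite{CP26} recently disproved the conjecture. Their surface is the product of an elliptic curve $E$ and a curve of genus two whose Jacobian is isogenous to $E\times E$. Using the extra line bundles on this Jacobian, they find an ample $A$ for which $K_X+5A$ is not normally generated, although $K_X+4A$ is. One could still hope that the conjecture holds in the numerical class of $K_X+4A$, or that its failure is confined to proper subvarieties of moduli spaces. Our main result rules out both possibilities.

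\begin{theorem}\label{main result}
Let $g\ge 2$ be an even integer. There exist a surface $X$ with $K_X$ ample and
\begin{equation*}
q(X)=2,\qquad p_g(X)=g,\qquad K_X^2=8(g-1),
\end{equation*}
an ample divisor $A$ with $A^2=1$, and a divisor $L\equiv K_X+4A$ with the following properties.
\begin{enumerate}
\item For every $\eta\in\Pic^0(X)$, the divisor $L+\eta$ is very ample, and the map $\Sym^2H^0(L+\eta)\rightarrow H^0(2L+2\eta)$ is not surjective.
\item Let $(X_t,L_t)_{t\in T}$ be a smooth projective family of surfaces with line bundles over a smooth connected variety $T$. Suppose that one member is $(X,L)$ and that $L_t-K_{X_t}$ is ample for all $t$. Then no $L_t$ is normally generated.
\end{enumerate}
\end{theorem}

\begin{corollary}
There are infinitely many irreducible components of the moduli space of surfaces of general type whose general member violates Conjecture \ref{conjecture} with $p=0$ and $P\equiv 0$.
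\end{corollary}

Each $X$ is a minimal ramified double covering of a ruled surface, and $L$ is invariant under the covering involution. So these surfaces are close relatives of those in \cite{RS15}. The same construction gives a counterexample of degree $24$ in $\PP^9$, and counterexamples in which the cokernel of the multiplication map is arbitrarily large (Example \ref{variants}).

Our second result concerns base point free polarizations. Let $M_L$ be the kernel of the evaluation map $H^0(L)\otimes\OO_X\rightarrow L$. For $A$ very ample and $L=K_X+mA$, Ein and Lazarsfeld obtain Property $(N_p)$ by showing that $H^1(M_L^{\otimes k}\otimes L)$ vanishes as soon as $m$ exceeds a bound depending only on $k$ and $\dim X$. There is no such bound when $A$ is merely ample and base point free.

\begin{theorem}\label{tensor powers}
For every $m\ge 4$ there exist a rational surface $Y$ and an ample and base point free divisor $A$ on $Y$ such that, for $L=K_Y+mA$,
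\begin{equation*}
H^1(Y,M_L^{\otimes k}\otimes L)\neq 0\qquad\text{whenever }5\le k<\tfrac{3}{2}m.
\end{equation*}
Moreover $M_L\otimes\OO_Y(mA)$ is not nef.
\end{theorem}

The argument of \cite{BL25} proceeds through the vanishing of these groups. It therefore cannot be correct as it stands; see Remark \ref{BL remark}.

We do not settle every form of the problem. We are unable to remove the numerically trivial summand in Theorem \ref{main result}, so the normal generation of $K_X+4A$ itself is not decided here. Nor do we decide whether some universal $r$ makes $K_X+rA$ normally generated on all surfaces. Finally, Theorem \ref{tensor powers} is about tensor powers, and does not assert that Property $(N_p)$ fails.

Theorem \ref{main result} rests on the residue theorem. We fibre $X$ over a curve $B$ of genus two, with two disjoint \'etale bisections $\Gamma_1,\Gamma_2$ which are isomorphic over $B$. Sections of $L$ are twisted $2$-forms with simple poles along $\Gamma_1+\Gamma_2$, so their residues on the two bisections have opposite invariant parts. The sign disappears in a product of two sections. Comparing $\Gamma_1$ with $\Gamma_2$ then reduces the question to a multiplication map on $B$ from a space of dimension $6$ to one of dimension $7$. It remains to make $L-K_X$ numerically divisible by $4$, which we achieve by equivariant maps to $\PP^1$ with its action of the Klein four-group. Theorem \ref{tensor powers} comes from a single fibre with two components of very different self-intersection.

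Conventions and notations: the ground field is $\mathbb{C}$, and surfaces are smooth and projective. We write $\sim$ for linear equivalence and $\equiv$ for numerical equivalence, and use the same symbol for a divisor and its line bundle. For a divisor $L$ on a projective variety we put
\begin{equation*}
c(L)=\dim\coker\big(\Sym^2H^0(L)\rightarrow H^0(2L)\big).
\end{equation*}

Section 2 collects two lemmas on curves. Section 3 contains the residue argument. In Section 4 we construct the surfaces, and in Section 5 we prove the two theorems.

\section{Preliminary}

The first lemma is an elementary case of the fact that no divisor of degree $2q$ on a hyperelliptic curve of genus $q$ is normally generated, cf.~\cite{LM85}.

\begin{lemma}\label{curve defect}
Let $B$ be a smooth curve of genus $q\ge 1$ and $N$ a divisor of degree $2$ on $B$.
\begin{enumerate}
\item If $q\le 2$, then $c(K_B+N)\ge 1$.
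\item If $N$ is a fibre of a double covering $B\rightarrow\PP^1$, then $c(K_B+N)=q$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Riemann--Roch, $h^0(K_B+N)=q+1$ and $h^0(2K_B+2N)=3q+1$. For $q=1,2$ the space $\Sym^2H^0(K_B+N)$ has dimension $3q$, which gives (1). In (2) we have $K_B+N\sim qN$, and all its sections come from $\OO_{\PP^1}(q)$. Their products span a space of dimension $2q+1$.
\end{proof}

The second lemma uses the semistability of $M_L$ for a line bundle $L$ of degree at least $2\gamma$ on a curve of genus $\gamma$ \cite[Theorem 1.2]{Butler94}.

\begin{lemma}\label{curve vanishing}
Let $C$ be a smooth curve of genus $\gamma\ge 1$ and $L$ a line bundle of degree $2\gamma-2+d$ with $d\ge 2$. Then $H^1(M_L^{\otimes j}\otimes L)=0$ for $0\le j<d/2$.
\end{lemma}

\begin{proof}
The bundle $M_L$ is semistable of slope $-\deg L/(\deg L-\gamma)\ge -2$. Tensor products of semistable bundles are semistable in characteristic zero. Hence $M_L^{\otimes j}\otimes L$ is semistable of slope greater than $2\gamma-2$, and the claim follows from Serre duality.
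\end{proof}

\section{\'Etale bisections and adjoint divisors on fibred surfaces}

Throughout this section, $\pi\colon X\rightarrow B$ is a surjective morphism with connected fibres from a surface to a smooth curve. Let $\rho\colon B'\rightarrow B$ be a connected \'etale double covering, and write $\rho_*\OO_{B'}=\OO_B\oplus\OO_B(\alpha)$, where $2\alpha\sim 0$. We assume that $X$ contains two disjoint curves $\Gamma_1,\Gamma_2$, each isomorphic to $B'$ over $B$, and we fix such isomorphisms. For a divisor $N$ on $B$, put
\begin{equation*}
L=K_X+\Gamma_1+\Gamma_2+\pi^*N.
\end{equation*}
Since the curves are disjoint and $\rho$ is \'etale, the Poincar\'e residue gives isomorphisms
\begin{equation}\label{residue}
L|_{\Gamma_i}\simeq K_{B'}+\rho^*N\simeq\rho^*(K_B+N).
\end{equation}
For $s\in H^0(L)$, we split $s|_{\Gamma_i}$ into its invariant and anti-invariant parts:
\begin{equation*}
s|_{\Gamma_i}=u_i(s)+v_i(s),\qquad u_i(s)\in H^0(K_B+N),\quad v_i(s)\in H^0(K_B+N+\alpha).
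\end{equation*}

\begin{lemma}\label{opposite}
For every $s\in H^0(L)$ we have $u_1(s)+u_2(s)=0$.
\end{lemma}

\begin{proof}
It suffices to check this on a small disc in $B$, with coordinate $t$, over which $\pi$ is smooth and $N$ is trivialized. There $s=\omega_t\wedge dt$, where $\omega_t$ is a $1$-form on the fibre over $t$ with at most simple poles, at the points of $\Gamma_1+\Gamma_2$. Let $x_i,x_i'$ be the two points of $\Gamma_i$ over $t$. By the definition of (\ref{residue}),
\begin{equation*}
u_i(s)=\tfrac12\big(\Res_{x_i}\omega_t+\Res_{x'_i}\omega_t\big)\,dt.
\end{equation*}
The four residues of $\omega_t$ add up to zero.
\end{proof}

\begin{proposition}\label{obstruction}
If $H^1(2L-\Gamma_1-\Gamma_2)=0$, then $c(L)\ge c(K_B+N+\alpha)$.
\end{proposition}

\begin{proof}
The square of (\ref{residue}) identifies $2L|_{\Gamma_i}$ with $\rho^*(2K_B+2N)$. For $w\in H^0(2L)$, let $w_i\in H^0(2K_B+2N)$ be the invariant part of $w|_{\Gamma_i}$. Define
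\begin{equation*}
\delta\colon H^0(X,2L)\rightarrow H^0(B,2K_B+2N),\qquad \delta(w)=w_1-w_2.
\end{equation*}
By assumption $H^0(2L)$ surjects onto $H^0(2L|_{\Gamma_1})\oplus H^0(2L|_{\Gamma_2})$. Hence $\delta$ is surjective.

Let $s,s'\in H^0(L)$. The invariant part of $ss'|_{\Gamma_i}$ is $u_i(s)u_i(s')+v_i(s)v_i(s')$. By Lemma \ref{opposite}, the first summand is the same for $i=1$ and $i=2$. Therefore
\begin{equation*}
\delta(ss')=v_1(s)v_1(s')-v_2(s)v_2(s').
\end{equation*}
Both terms lie in the image of
\begin{equation}\label{map on B}
\Sym^2H^0(K_B+N+\alpha)\rightarrow H^0(2K_B+2N).
\end{equation}
Thus $\delta$ induces a surjection from the cokernel of $\Sym^2H^0(L)\rightarrow H^0(2L)$ onto the cokernel of (\ref{map on B}).
\end{proof}

\section{Double and triple coverings over ruled surfaces}

\subsection{The double coverings}\label{double}
Our first surfaces are isogenous to a product of curves, in the terminology of \cite{Catanese00}. Fix an even integer $g\ge 2$ and an integer $q\ge 1$. Let the group $G=\langle\iota,\sigma\rangle\simeq(\mathbb{Z}/2)^2$ act on $\PP^1$ by
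\begin{equation}\label{Klein}
\iota(z)=-z,\qquad \sigma(z)=-1/z.
\end{equation}
The quotient map is $z\mapsto z^2+z^{-2}$. It is branched exactly over $2,-2,\infty$, and has ramification index two at every point above these.

Let $B\rightarrow\PP^1/G$ be a double covering branched at $2q+2$ points, three of which are $2,-2,\infty$. Thus $B$ has genus $q$. Let $C$ be the normalization of $B\times_{\PP^1/G}\PP^1$. It is connected because $B$ has a fourth branch point. The ramification over $2,-2,\infty$ is absorbed by that of $B$, so $C\rightarrow B$ is an \'etale Galois covering with group $G$. The second projection is a $G$-equivariant map
\begin{equation*}
\psi\colon C\rightarrow\PP^1,\qquad \deg\psi=2.
\end{equation*}

Next choose nonzero numbers $a_1,\dots,a_{g+1}$ with distinct squares, and let $F$ be the smooth curve of genus $g$ given by
\begin{equation*}
y^2=\prod_{i=1}^{g+1}(x^2-a_i^2).
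\end{equation*}
Let $G$ act on $F$ by $\iota(x,y)=(x,-y)$ and $\sigma(x,y)=(-x,y)$.

\begin{lemma}\label{odd map}
The function $\varphi=y/\prod_i(x-a_i)$ defines a map $F\rightarrow\PP^1$ of degree $g+1$ which is equivariant for the action (\ref{Klein}).
\end{lemma}

\begin{proof}
The function $\varphi^2=\prod_i(x+a_i)/(x-a_i)$ has degree $2(g+1)$ on $F$. Clearly $\varphi\circ\iota=-\varphi$. As $g+1$ is odd, $\varphi\circ\sigma=-y/\prod_i(x+a_i)=-1/\varphi$.
\end{proof}

The diagonal action of $G$ on $F\times C$ is free. Let
\begin{equation*}
\nu\colon F\times C\rightarrow X=(F\times C)/G,\qquad \pi\colon X\rightarrow C/G=B
\end{equation*}
be the natural maps. The map $F\rightarrow F/\langle\iota\rangle\simeq\PP^1$ exhibits $X$ as a ramified double covering of the ruled surface $(F/\langle\iota\rangle\times C)/G$.

We say that a divisor $D$ on $X$ has \textit{type} $(a,b)$ if
\begin{equation*}
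\nu^*D\equiv a\,(\{\mathrm{pt}\}\times C)+b\,(F\times\{\mathrm{pt}\}).
\end{equation*}
Such a divisor has $D^2=ab/2$, and it is ample if $a,b>0$. Two divisors of the same type are numerically equivalent. A fibre of $\pi$ has type $(0,4)$, and $K_X$ has type $(2g-2,8q-8)$. Since $\nu$ is \'etale of degree four and $F/G\simeq\PP^1$,
\begin{equation}\label{invariants}
K_X^2=8(g-1)(q-1),\qquad \chi(\OO_X)=(g-1)(q-1),\qquad q(X)=q.
\end{equation}
The last equality implies that $\Pic^0(X)=\pi^*\Pic^0(B)$.

For $i=1,2$, the points $(a_i,0)$ and $(-a_i,0)$ form a $G$-orbit on $F$ with stabilizer $\langle\iota\rangle$. Put
\begin{equation*}
\Gamma_i=\nu\big(\{(a_i,0),(-a_i,0)\}\times C\big).
\end{equation*}
These are disjoint curves of type $(2,0)$, and each is isomorphic over $B$ to the \'etale double covering $B'=C/\langle\iota\rangle$. So we are in the situation of Section 3.

\begin{proposition}\label{divisibility}
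There is an ample divisor $A$ on $X$ with $A^2=1$ such that
\begin{equation*}
\Gamma_1+\Gamma_2+\pi^*N\equiv 4A
\end{equation*}
for every divisor $N$ of degree $2$ on $B$.
\end{proposition}

\begin{proof}
By Lemma \ref{odd map}, the map $\varphi\times\psi\colon F\times C\rightarrow\PP^1\times\PP^1$ is equivariant for the diagonal actions. The pull-back of the diagonal of $\PP^1\times\PP^1$ is therefore a $G$-invariant divisor. As $\nu$ is \'etale, this divisor equals $\nu^*\Theta$ for a divisor $\Theta$ on $X$, which has type $(g+1,2)$. Since $g$ is even,
\begin{equation*}
A=\Theta-\tfrac{g}{2}\,\Gamma_1
\end{equation*}
is an integral divisor. It has type $(1,2)$, so it is ample and $A^2=1$. Both $4A$ and $\Gamma_1+\Gamma_2+\pi^*N$ have type $(4,8)$.
\end{proof}

The surface $X$, with its fibration and the curves $\Gamma_i$ and $\Theta$, depends holomorphically on the $a_i$ and on the remaining $2q-1$ branch points of $B$. In the next lemma we let these parameters vary in a small polydisc.

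\begin{lemma}\label{complete}
If $q=2$, every deformation of $X$ over a smooth base is locally induced from this family.
\end{lemma}

\begin{proof}
By the completeness theorem of \cite{KS58}, it suffices to show that the Kodaira--Spencer map of the family is surjective. Neither $F$ nor $C$ has a nonzero vector field, so the K\"unneth formula gives
\begin{equation*}
H^1(T_X)=H^1(T_F)^G\oplus H^1(T_C)^G.
\end{equation*}
The first summand is the space of first order deformations of $F/G\simeq\PP^1$ with its marked branch points $0,\infty,a_1^2,\dots,a_{g+1}^2$. All of these are obtained by moving the $a_i$. The second summand is $H^1(T_B)$. Since $B$ has genus two, its first order deformations are those of its six branch points on $\PP^1$. All of these are obtained by fixing three points and moving the other three.
\end{proof}

\subsection{The triple coverings}\label{triple}
Let $e\ge 1$, and let $\mathbb{F}_e$ be the rational ruled surface with fibre class $f$ and negative section $\Gamma$, where $\Gamma^2=-e$. Choose general curves
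\begin{equation*}
\Sigma\in|\Gamma+3ef|,\qquad D\in|3\Gamma+3ef|.
\end{equation*}
The first system is very ample, and the second is big and base point free. So $\Sigma$ is a section with $\Sigma^2=5e$ which meets $\Gamma$ transversally in $2e$ points. The curve $D$ is smooth, irreducible and disjoint from $\Gamma$, and it meets $\Sigma$ transversally in $9e$ points. Let $Y$ be the blowing up of these $9e$ points. We keep the names $\Gamma,\Sigma,D$ for the strict transforms, and $f$ for the class of a fibre of $Y\rightarrow\mathbb{F}_e\rightarrow\PP^1$. On $Y$ we have
\begin{equation}\label{intersections}
\Gamma^2=-e,\qquad \Sigma^2=-4e,\qquad \Gamma\cdot\Sigma=2e.
\end{equation}
The curves $D$ and $2\Gamma+\Sigma$ are now disjoint and linearly equivalent. Hence they are two fibres of a morphism $h\colon Y\rightarrow\PP^1$.

\begin{lemma}\label{triple polarization}
The divisor $A=D+f$ on $Y$ is ample and base point free, with $A\cdot\Gamma=A\cdot\Sigma=1$ and $A\cdot D=3$.
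\end{lemma}

\begin{proof}
The ruling and $h$ define a morphism $Y\rightarrow\PP^1\times\PP^1$, and $A$ is the pull-back of $\OO(1,1)$. Since $\Sigma$ is a section, at most one point was blown up on each fibre of the ruling. So $D$ has degree $1$, $2$ or $3$ on each component of such a fibre, and the morphism is finite. The intersection numbers follow from $D\cdot f=3$ and $D^2=D\cdot\Gamma=D\cdot\Sigma=0$.
\end{proof}

\section{Proof of Main theorems}

\begin{proof}[Proof of Theorem \ref{main result}]
Let $X$ and $A$ be as in Section \ref{double}. For a divisor $N$ of degree $2$ on $B$, put
\begin{equation*}
L_N=K_X+\Gamma_1+\Gamma_2+\pi^*N.
\end{equation*}
By Proposition \ref{divisibility}, $L_N-K_X\equiv 4A$. This class has square $16$ and degree at least $4$ on every curve, so $L_N$ is very ample by \cite[Theorem 1]{Reider88}. The divisor $2L_N-\Gamma_1-\Gamma_2-K_X$ has type $(2g+2,8q+8)$ and is therefore ample. By Kodaira vanishing, Proposition \ref{obstruction} applies and gives
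\begin{equation}\label{lower bound}
c(L_N)\ge c(K_B+N+\alpha).
\end{equation}

Now take $q=2$. Then $K_X$ is ample, and the invariants of $X$ follow from (\ref{invariants}). By Lemma \ref{curve defect}(1), we have $c(L_N)\ge 1$ for every $N$. Let $L$ be any of the $L_N$. Since $\Pic^0(X)=\pi^*\Pic^0(B)$, each $L+\eta$ with $\eta\in\Pic^0(X)$ is again of this form. This proves (1).

For (2), let $0\in T$ be the point corresponding to $(X,L)$. By Lemma \ref{complete}, over a small ball $U\subset T$ around $0$ the family $X_t$ is induced from the family of Section \ref{double}. In particular it carries fibrations $\pi_t$ and curves $\Gamma_{1,t},\Gamma_{2,t}$ varying holomorphically. Let $f_t$ be a fibre of $\pi_t$. The class of
\begin{equation*}
L_t-K_{X_t}-\Gamma_{1,t}-\Gamma_{2,t}-2f_t
\end{equation*}
in $H^2(X_t,\mathbb{Z})$ is locally constant and vanishes at $t=0$. Hence this divisor lies in $\Pic^0(X_t)$. By (1), applied to $X_t$, we get $c(L_t)\ge 1$ for all $t\in U$.

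It remains to see that $T^\circ=\{t\in T\mid c(L_t)=0\}$ is Zariski open. It is then empty, since it misses $U$. Write $\Phi\colon\mathcal{X}\rightarrow T$ for the family and $\mathcal{L}$ for the line bundle. By Kodaira vanishing, $\Phi_*\mathcal{L}$ is locally free with fibres $H^0(L_t)$. For $t\in T^\circ$ the composition
\begin{equation*}
\Sym^2(\Phi_*\mathcal{L})\otimes\mathbb{C}(t)\rightarrow\Phi_*(\mathcal{L}^{\otimes 2})\otimes\mathbb{C}(t)\rightarrow H^0(2L_t)
\end{equation*}
is surjective. By cohomology and base change, the second map is an isomorphism in a neighbourhood of $t$. By Nakayama's lemma, the first is surjective in a neighbourhood of $t$. Thus $T^\circ$ is open, and (2) follows.
\end{proof}

The corollary in the introduction follows from part (1) and Lemma \ref{complete}, since different values of $g$ give different values of $K_X^2$.

\begin{example}\label{variants}
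Inequality (\ref{lower bound}) holds for every $q\ge 1$. For $q=1$ and $g=2$, the surface $X$ is properly elliptic and $L_N$ has type $(6,8)$. So $L_N$ embeds $X$ in $\PP^9$ with degree $24$, and the image is not projectively normal. For arbitrary $q$, choose $N$ so that $N+\alpha$ is linearly equivalent to a fibre of $B\rightarrow\PP^1$. Then $c(L_N)\ge q$ by Lemma \ref{curve defect}(2). Hence $c(L)$ is unbounded among divisors $L\equiv K_X+4A$.
\end{example}

We now turn to the triple coverings.

\begin{proof}[Proof of Theorem \ref{tensor powers}]
Let $Y$ and $A$ be as in Section \ref{triple}, with $e=6m$. The divisor $L=K_Y+mA$ is very ample by \cite{Reider88}. As $\Gamma$ and $\Sigma$ are smooth rational curves, (\ref{intersections}) and Lemma \ref{triple polarization} give
\begin{equation*}
L\cdot\Gamma=e+m-2,\qquad L\cdot\Sigma=4e+m-2.
\end{equation*}

Let $\theta\colon\Sigma\rightarrow\Gamma$ be the isomorphism given by the ruling, and consider the composition
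\begin{equation*}
M_L|_\Sigma\hookrightarrow H^0(L)\otimes\OO_\Sigma\rightarrow\theta^*(L|_\Gamma).
\end{equation*}
At a point $x\in\Sigma$, it takes a section vanishing at $x$ to its value at $\theta(x)$. It is nonzero because $L$ separates points. It vanishes at the $2e$ points of $\Sigma\cap\Gamma$, where $\theta(x)=x$. Its image is thus a line bundle quotient $Q$ of $M_L|_\Sigma$ with
\begin{equation*}
\deg Q\le L\cdot\Gamma-2e=m-2-e.
\end{equation*}
In particular $\deg Q+mA\cdot\Sigma<0$, so $M_L\otimes\OO_Y(mA)$ is not nef.

Fix $k$ with $5\le k<3m/2$ and put $\mathcal{E}=M_L^{\otimes k}\otimes L$. The quotient $Q^{\otimes k}\otimes L|_\Sigma$ of $\mathcal{E}|_\Sigma$ has degree at most
\begin{equation*}
(k+1)(m-2)-(k-4)e\le(k-4)\big(6(m-2)-e\big)\le-12,
\end{equation*}
where we used $k+1\le 6(k-4)$. Hence $H^1(\mathcal{E}|_\Sigma)\neq 0$, and therefore $H^1(\mathcal{E}|_{2\Gamma+\Sigma})\neq 0$. The fibres of $h$ are curves, so $R^1h_*\mathcal{E}$ commutes with base change. We conclude that $R^1h_*\mathcal{E}\neq 0$.

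We claim that this sheaf is torsion. It suffices to show that $H^1(\mathcal{E}|_D)=0$. Since $L-D=K_Y+(m-1)A+f$, Kodaira vanishing shows that $H^0(L)\rightarrow H^0(L|_D)$ is surjective. This yields an exact sequence
\begin{equation*}
0\rightarrow H^0(L-D)\otimes\OO_D\rightarrow M_L|_D\rightarrow M_{L|_D}\rightarrow 0.
\end{equation*}
Thus $\mathcal{E}|_D$ has a filtration whose quotients are direct sums of the bundles $M_{L|_D}^{\otimes j}\otimes L|_D$ with $0\le j\le k$. The curve $D$ has genus $3e-2$, and $\deg L|_D=\deg K_D+3m$. As $2k<3m$, the claim follows from Lemma \ref{curve vanishing}.

A nonzero torsion sheaf on $\PP^1$ has a nonzero section. By the Leray spectral sequence, $H^1(Y,\mathcal{E})$ surjects onto $H^0(\PP^1,R^1h_*\mathcal{E})$. Hence $H^1(Y,\mathcal{E})\neq 0$.
\end{proof}

\begin{remark}\label{BL remark}
Let $\Delta_{0i}\subset Y^{k+1}$ be the locus where the coordinates of index $0$ and $i$ agree. Since $L$ is base point free and has no higher cohomology, the K\"unneth formula for the projection to the factor of index $0$ gives
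\begin{equation*}
H^1\big(Y^{k+1},\,\mathcal{I}_{\Delta_{01}}\otimes\dots\otimes\mathcal{I}_{\Delta_{0k}}\otimes L^{\boxtimes(k+1)}\big)\simeq H^1(Y,M_L^{\otimes k}\otimes L).
\end{equation*}
The criterion for Property $(N_p)$ used in \cite[\S3.2]{BL25} requires the left side to vanish for all $k\le p+1$; we follow the numbering of the arXiv version. For $p=4$ the range claimed there on surfaces is $m\ge 7$. By Theorem \ref{tensor powers}, the required vanishing fails for each such $m$.

The difficulty can be seen in \cite[\S5.4]{BL25}, where the two pull-backs of the canonical bundle to the fibre square of a Galois covering are identified by the ramification formula. For the covering $y^2=x$, this identification reads $dy_1=dy_2$ on the branch $y_1=y_2$ and $dy_1=-dy_2$ on the branch $y_1=-y_2$. It is not regular where the branches meet. We know no counterexample to the conclusion of \cite{BL25}.
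\end{remark}

\end{document}
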